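\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}

\title[Dense zero-dimensional subspaces]{A compact space need not have a dense zero-dimensional subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC a compact Hausdorff space in which no dense subspace is zero-dimensional. Moreover, all of its dense subspaces have infinite covering dimension. Arhangel'skii asked whether every Tychonov space has a dense zero-dimensional subspace, and Ciesielski gave counterexamples using instances of the generalized continuum hypothesis. Our result shows that no such assumption is needed and that the answer is negative even for continua.
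\end{abstract}

\maketitle

Arhangel'skii asked whether every Tychonov space contains a dense zero-dimensional subspace, see \cite{C1} and \cite{C2}. This is clearly so for spaces of density less than $\cont$, because Tychonov spaces of size less than $\cont$ are zero-dimensional. Ciesielski proved in \cite{C1} that there is a counterexample if $2^\kappa=\kappa^+$ for some infinite cardinal $\kappa$. In \cite{C2} he assumed $2^{\kappa^+}=\kappa^{++}$ as well and obtained a linear topological space without dense totally disconnected subspaces. As far as we know, no ZFC counterexample has been published, and no compact counterexample has been found even consistently.

In this paper we give a counterexample that is compact and needs no set-theoretic assumption. Compactness calls for a new method, since we can no longer control the dense sets by leaving out unwanted points.

All spaces below are Tychonov, and zero-dimensional means having a base of clopen sets. The covering dimension $\dim D$ is defined by finite cozero covers, so that $\dim D=\dim\beta D$, see \cite[7.1.17]{E1}. A closed set $L$ is a \emph{partition} between $A$ and $B$ if its complement is the union of two disjoint open sets that include $A$ and $B$, respectively. A sequence of pairs of disjoint closed sets is \emph{essential} if any partitions between them, one for each pair, have a common point. We write $I=[0,1]$ and $Q=I^\omega$, and $f_k$ denotes the $k$th co-ordinate function of a map $f$ into $Q$. Our main result reads as follows.

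\begin{theorem}\label{main}
There is a compact Hausdorff space $X$ such that for every dense subspace $D$ of $X$
\begin{enumerate}
\item[(a)] $D$ is not zero-dimensional;
\item[(b)] there is a continuous map $f:X\to Q$ such that the pairs
$$\big(D\cap f_k^{-1}[0,1/3],\ D\cap f_k^{-1}[2/3,1]\big),\quad k<\omega,$$
form an essential sequence in $D$, and hence $\dim D=\infty$.
\end{enumerate}
\end{theorem}

The space $X$ will be a closed subspace of a product $P\times Y\times Q^\Lambda$, where $P$ is a compact tree and $Y$ is compact metrizable. Each co-ordinate $\lambda\in\Lambda$ is confined to a closed set, called a sheet, which shrinks as we move up the tree. For any dense set $D$ we shall find a co-ordinate whose sheet does not shrink along the paths of many points of $D$. Shrinking this sheet deliberately, we shall then reach a point of $D$ that no proposed separation can accommodate.

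The use of an independent family to control all dense sets in ZFC is familiar from the $\mathcal D$-forced spaces of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}, though we need none of their results. We shall use the following three classical theorems.
\begin{itemize}
\item (Hewitt--Marczewski--Pondiczery, \cite[2.3.15]{E1}.) For infinite $\kappa$, a product of $2^\kappa$ spaces of density $\le\kappa$ has density $\le\kappa$.
\item (\cite[1.8.1]{E2}.) The $m$ pairs of opposite faces of $I^m$ form an essential sequence.
\item (\cite[7.2.15]{E1}.) A normal space of covering dimension $\le n$ has no essential sequence of length $n+1$.
\end{itemize}

We start with the tree. From now on $\kappa=2^{\cont}$. Let $P$ be the set of all functions $p:\alpha\to\kappa$ with $\alpha\le\cont^+$, let $T=\{s\in P:\dom s<\cont^+\}$, and let $T^+$ consist of the members of $T$ whose domain is a successor ordinal. Then $|T|=\kappa$, and the union of any chain of at most $\cont$ members of $T$ belongs to $T$.

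For $s\in T$ put $[s]=\{p\in P:s\subset p\}$. We give $P$ the usual topology of a path space, which is generated by the sets $[s]$ with $s\in T^+$ and their complements. The map $p\mapsto\{s\in T^+:s\subset p\}$ identifies $P$ with the family of all downward closed chains of $T^+$. This family is closed in $2^{T^+}$, so $P$ is compact and zero-dimensional.

\begin{proposition}\label{tree}
Let $U$ be a neighbourhood of $p\in P$ and let $s\in T$ with $s\subset p$. Then there is an $r\in T$ with $s\subset r\subset p$ such that $[r\cat \xi]\subset U$ for all but finitely many $\xi<\kappa$.
\end{proposition}

\begin{proof}
We may assume that $U=\bigcap_{a\in A}[a]\setminus\bigcup_{b\in B}[b]$ for finite sets $A,B\subset T^+$. Choose $r\in T$ with $r\subset p$ that extends $s$ and all members of $A$. No $b\in B$ is included in $r$, hence $[r\cat \xi]$ can meet $[b]$ only if $r\cat \xi\subset b$. This happens for at most one $\xi$ for each $b$.
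\end{proof}

Next we define the sheets. For $K\subset(\omega+1)\times Q$ and $n\le\omega$ we write $K_n=\{q:(n,q)\in K\}$.

\begin{definition}
A closed set $K\subset(\omega+1)\times Q$ is a \emph{thick sheet} if $\emptyset\ne K_\omega\subset K_n$ for all $n<\omega$. It is a \emph{thin sheet} if it is the graph of a continuous map of $\omega+1$ into $Q$. We let $\mathcal K$ denote the family of all sheets, thick or thin.
\end{definition}

Clearly $|\mathcal K|=\cont$, and all sections $K_n$ of a sheet are non-empty.

\begin{proposition}\label{sheets}
\begin{enumerate}
\item The intersection of a non-empty chain of sheets is a sheet. It is thick if all members of the chain are thick.
\item Every point of a sheet $K$ belongs to a thin sheet included in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A thin sheet includes no other sheet, so a thin member of the chain is its intersection. If all members are thick then so is their intersection, by compactness.

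(2) Let $K$ be thick and $(n,q)\in K$. Pick $q'\in K_\omega$, taking $q'=q$ if $n=\omega$. The graph of the map that sends $n$ to $q$ and everything else to $q'$ is as required.
\end{proof}

We can now construct $X$. Let $Y=2^\omega\times I$. For $u\in2^\omega$ define $\nu_u:Y\to\omega+1$ by
$$\nu_u(v,\tau)=\begin{cases}\min\{n:v(n)\ne u(n)\}&\text{if }v\ne u,\\ \omega&\text{if }v=u.\end{cases}$$
This map is continuous and $\nu_u^{-1}(\omega)$ is nowhere dense in $Y$.

Let $\Lambda$ be the set of all pairs $\lambda=(u,\sigma)$ with $u\in2^\omega$ and $\sigma:T\to\kappa$. For such a pair we write $\nu_\lambda=\nu_u$ and $\sigma_\lambda=\sigma$. As $|\Lambda|=2^\kappa$, the power $\mathcal K^\Lambda$ of the discrete space $\mathcal K$ has a dense subset of size $\le\kappa$. We list this subset as $\{h_\xi:\xi<\kappa\}$, repeating each member infinitely often. Thus every finite partial function from $\Lambda$ to $\mathcal K$ is extended by $h_\xi$ for infinitely many $\xi$.

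For $\lambda\in\Lambda$ and $p\in P$ we define $K^\lambda(p)$ by recursion on $\dom p$. We put $K^\lambda(\emptyset)=(\omega+1)\times Q$ and
$$K^\lambda(s\cat \xi)=\begin{cases}h_\xi(\lambda)&\text{if }\xi\ne\sigma_\lambda(s)\text{ and }h_\xi(\lambda)\subset K^\lambda(s),\\ K^\lambda(s)&\text{otherwise.}\end{cases}$$
If $\dom p$ is a limit ordinal then $K^\lambda(p)=\bigcap_{\alpha<\dom p}K^\lambda(p\upharpoonright\alpha)$. By proposition \ref{sheets} each $K^\lambda(p)$ is a sheet, and $p\subset p'$ implies $K^\lambda(p')\subset K^\lambda(p)$. The following is immediate from the choice of the $h_\xi$.

\begin{proposition}\label{move}
Let $s\in T$, let $\Gamma\subset\Lambda$ be finite, and for each $\lambda\in\Gamma$ let $H^\lambda\subset K^\lambda(s)$ be a sheet. Then there are infinitely many $\xi<\kappa$ such that $K^\lambda(s\cat \xi)=H^\lambda$ for all $\lambda\in\Gamma$.
\end{proposition}

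Finally, we set
$$S^\lambda(p)=\{(y,q)\in Y\times Q:(\nu_\lambda(y),q)\in K^\lambda(p)\},$$
which is a closed subset of $Y\times Q$, and
$$X=\{(p,y,x)\in P\times Y\times Q^\Lambda:(y,x_\lambda)\in S^\lambda(p)\text{ for all }\lambda\in\Lambda\}.$$
A triple $(p,y,x)$ is in $X$ iff for all $\lambda\in\Lambda$ and $s\in T^+$ we have $p\notin[s]$ or $(y,x_\lambda)\in S^\lambda(s)$. So $X$ is closed in the product, and hence is compact Hausdorff. Since sheets have non-empty sections, $X$ projects onto $P\times Y$. For the same reason, whenever $(y,q)\in S^\lambda(p)$ there is a point $(p,y,x)\in X$ with $x_\lambda=q$.

For $\lambda\in\Lambda$, $s\in T$ and $G\subset Y\times Q$ we put
$$Z^\lambda(s,G)=\{(p,y,x)\in X:s\subset p\text{ and }(y,x_\lambda)\in G\}.$$
A neighbourhood in $X$ may involve several co-ordinates from $\Lambda$. Our next result says that all but one of them can be eliminated without harming the remaining one.

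\begin{proposition}\label{nbhd}
Let $N$ be a neighbourhood of $(p,y,x)\in X$, let $\lambda\in\Lambda$, and let $s\in T$ with $s\subset p$. Then there are $t\in T$ and an open neighbourhood $G$ of $(y,x_\lambda)$ in $Y\times Q$ such that
$$s\subset t,\quad K^\lambda(p)\subset K^\lambda(t)\quad\text{and}\quad Z^\lambda(t,G)\subset N.$$
\end{proposition}

\begin{proof}
Choose a finite set $\Gamma\subset\Lambda$ containing $\lambda$ and open neighbourhoods $U$ of $p$, $O$ of $y$ and $W_\mu$ of $x_\mu$ for $\mu\in\Gamma$, such that the basic open subset of $X$ determined by them is included in $N$. Let $r$ be given by proposition \ref{tree} for $U$, $p$ and $s$.

For $\mu\in\Gamma\setminus\{\lambda\}$ we have $(\nu_\mu(y),x_\mu)\in K^\mu(p)\subset K^\mu(r)$. Hence this point lies on a thin sheet $H^\mu\subset K^\mu(r)$, say on the graph of $\varphi_\mu$. Put $H^\lambda=K^\lambda(r)$. By proposition \ref{move} there is a $t=r\cat \xi$ with $[t]\subset U$ and $K^\mu(t)=H^\mu$ for all $\mu\in\Gamma$. In particular, $K^\lambda(p)\subset K^\lambda(r)=K^\lambda(t)$.

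The set
$$O'=\{y'\in O:\varphi_\mu(\nu_\mu(y'))\in W_\mu\text{ for all }\mu\in\Gamma\setminus\{\lambda\}\}$$
is an open neighbourhood of $y$. If $(p',y',x')\in X$ and $t\subset p'$ then $x'_\mu=\varphi_\mu(\nu_\mu(y'))$ for all $\mu\in\Gamma\setminus\{\lambda\}$. Consequently $G=O'\times W_\lambda$ works.
\end{proof}

We now find, for a given dense set, the co-ordinate that fits it. This is where the height $\cont^+$ of the tree and the functions $\sigma_\lambda$ are needed.

\begin{proposition}\label{fit}
For every dense $D\subset X$ there are $s_0\in T$, $y^*\in Y$ and $\lambda\in\Lambda$ such that
\begin{enumerate}
\item $\nu_\lambda(y^*)=\omega$ and $K^\lambda(s_0)=(\omega+1)\times Q$;
\item for each $s\in T$ extending $s_0$ there is a point $d(s)=(p,y^*,x)\in D$ with $s\subset p$ and $K^\lambda(p)=K^\lambda(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that there are $s_0$ and $y^*$ such that $D$ meets $[s]\times\{y^*\}\times Q^\Lambda$ for every $s\in T$ extending $s_0$. Assume not, and let $Y=\{y_\alpha:\alpha<\cont\}$. Then we can define by recursion a chain $\{t_\alpha:\alpha<\cont\}$ in $T$ such that $D$ misses $[t_\alpha]\times\{y_\alpha\}\times Q^\Lambda$ for each $\alpha$. If $t\in T^+$ extends the union of this chain then $D$ misses the non-empty open set $X\cap([t]\times Y\times Q^\Lambda)$, which is impossible.

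Fix a well-ordering of $D^*=D\cap([s_0]\times\{y^*\}\times Q^\Lambda)$. For each $s\in T$ comparable with $s_0$, let $d(s)$ be the least member of $D^*$ whose first co-ordinate extends $s$, and denote this co-ordinate by $p_s$. If $r\in T$ and $s\subset r\subset p_s$ then $r$ is comparable with $s_0$, and minimality gives $d(r)=d(s)$.

Define $\sigma:T\to\kappa$ by $\sigma(s)=p_s(\dom s)$ if $s$ is comparable with $s_0$ and $p_s\ne s$, and by $\sigma(s)=0$ otherwise. Let $\lambda=(u,\sigma)$, where $u$ is the first co-ordinate of $y^*$. Then $\nu_\lambda(y^*)=\omega$.

Whenever $s\subset r\subsetneq p_s$, we have $p_r=p_s$ and so $r\cat\sigma(r)\subset p_s$. Moreover $K^\lambda(r\cat\sigma(r))=K^\lambda(r)$ by definition. It follows by induction that $K^\lambda(r)=K^\lambda(s)$ for all $r$ with $s\subset r\subset p_s$. This proves (2). Applied to $s=\emptyset$ and $r=s_0$, it also completes the proof of (1).
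\end{proof}

Let us now fix a dense set $D\subset X$, together with $s_0$, $y^*$, $\lambda$ and the points $d(s)$ of proposition \ref{fit}. We drop the index $\lambda$ from $\nu_\lambda$, $K^\lambda$, $S^\lambda$ and $Z^\lambda$, and define $f:X\to Q$ by $f(p,y,x)=x_\lambda$. By a \emph{node} we mean a member of $T$ that extends $s_0$. For a node $s$ we put
$$A(s)=K(s)_\omega\quad\text{and}\quad q(s)=f(d(s)).$$
Note that $q(s)\in A(s)$. Propositions \ref{nbhd} and \ref{fit} together yield the following.

\begin{corollary}\label{decide}
If $s$ is a node and $N$ is a neighbourhood of $d(s)$, then there are a node $t\supset s$ with $K(t)=K(s)$ and an open neighbourhood $G$ of $(y^*,q(s))$ such that $Z(t,G)\subset N$.
\end{corollary}

Both parts of theorem \ref{main} will be proved by refuting the existence of a certain cover of $D$. So assume that $J\subset\omega$ and that $V_k^i$, for $k\in J$ and $i<2$, are open subsets of $X$ with
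\begin{equation}\label{cover}
V_k^0\cap V_k^1=\emptyset\ \text{ for all }k\in J,\quad\text{and}\quad D\subset\bigcup_{k\in J}(V_k^0\cup V_k^1).
\end{equation}
For a node $s$, let $G_k^i(s)$ be the largest open set $G\subset Y\times Q$ such that $Z(s,G)\subset V_k^i$, and let
$$C_k^i(s)=\big\{q\in Q:(y^*,q)\in\overline{G_k^i(s)\cap S(s)}\big\}.$$
Then $C_k^i(s)$ is a compact subset of $A(s)$, and $s\subset t$ implies $G_k^i(s)\subset G_k^i(t)$. We also have
\begin{equation}\label{disj}
G_k^0(s)\cap G_k^1(s)\cap S(s)=\emptyset,
\end{equation}
since a pair $(y,q)$ in this set would yield a point $(s,y,x)\in V_k^0\cap V_k^1$.

\begin{definition}
A \emph{splitting} of a node $s$ is a cover $\{F_k^i:k\in J,\ i<2\}$ of $A(s)$ by compact subsets of $Q$, all but finitely many of them empty, such that
$$F_k^0\cap F_k^1=\emptyset\quad\text{and}\quad F_k^i\cap C_k^{1-i}(s)=\emptyset$$
for all $k$ and $i$. The node $s$ is \emph{essential} if $K(s)$ is thick and $s$ has no splitting.
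\end{definition}

Our aim is to show that essential nodes do not exist. We first prove that an essential node can always be shrunk, and that this can be done without changing any given finite number of the sections $K(s)_n$ with $n<\omega$. For nodes $s,t$ and $m<\omega$ we write $s\le_m t$ if $s\subset t$ and $K(t)_n=K(s)_n$ for all $n\le m$. Let $\mathcal B$ be a countable base of $Q$.

\begin{proposition}\label{step}
For every essential node $s$ there is a $B\in\mathcal B$ with $B\cap A(s)\ne\emptyset$ such that for every $m<\omega$ some essential node $t$ satisfies $s\le_m t$ and $A(t)=A(s)\setminus B$.
\end{proposition}

\begin{proof}
By \eqref{cover} there are $l\in J$ and $e<2$ with $d(s)\in V_l^e$. By corollary \ref{decide} there is a node $s'\supset s$ with $K(s')=K(s)$ such that the open set
$$R=\{q\in Q:(y^*,q)\in G_l^e(s')\}$$
contains $q(s)$. As $G_l^{1-e}(s)\cap S(s)\subset G_l^{1-e}(s')\cap S(s')$, applying \eqref{disj} to $s'$ gives
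\begin{equation}\label{R}
R\cap C_l^{1-e}(s)=\emptyset.
\end{equation}
Choose $B\in\mathcal B$ with $q(s)\in B$ and $\overline B\subset R$. Then $B$ meets $A(s)$. Moreover $A(s)\setminus B\ne\emptyset$, for otherwise $F_l^e=\overline B$ alone would form a splitting of $s$.

Now let $m<\omega$ be given. The set
$$H=K(s)\setminus\big(\{n:m<n\le\omega\}\times B\big)$$
is a thick sheet with $H_\omega=A(s)\setminus B$. By proposition \ref{move} there is a node $t\supset s'$ with $K(t)=H$. Then $s\le_m t$ and $A(t)=A(s)\setminus B$, so it remains to show that $t$ has no splitting.

The sets $S(t)$ and $S(s)$ have the same trace on the open set $Y\times(Q\setminus\overline B)$, hence
\begin{equation}\label{old}
C_k^i(s)\setminus\overline B\subset C_k^i(t)\quad\text{for all $k$ and $i$}.
\end{equation}
If $q\in A(t)\cap\overline B$ then $(y^*,q)\in G_l^e(t)\cap S(t)$, hence
\begin{equation}\label{new}
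A(t)\cap\overline B\subset C_l^e(t).
\end{equation}

Assume that $\{F_k^i\}$ is a splitting of $t$. We may suppose that all its members are subsets of $A(t)$. Then $F_l^{1-e}\cap\overline B=\emptyset$ by \eqref{new}, so there is an open set $B'$ with
$$\overline B\subset B'\subset\overline{B'}\subset R\setminus F_l^{1-e}.$$
Put $E_l^e=(F_l^e\setminus B')\cup\overline{B'}$, and $E_k^i=F_k^i\setminus B'$ for all other pairs $(k,i)$. These compact sets cover $A(s)$ because $A(s)\setminus B'\subset A(t)$, and all but finitely many of them are empty. By the choice of $B'$ we have $E_k^0\cap E_k^1=\emptyset$ for all $k$. Finally, $F_k^i\setminus B'$ misses $C_k^{1-i}(s)$ by \eqref{old}, and $\overline{B'}$ misses $C_l^{1-e}(s)$ by \eqref{R}. Thus $\{E_k^i\}$ is a splitting of $s$, a contradiction.
\end{proof}

The freedom to keep finitely many sections unchanged allows us to pass to the limit of $\omega$ many such steps. This gives the key result.

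\begin{theorem}\label{none}
If the sets $V_k^i$ satisfy \eqref{cover}, then no node is essential.
\end{theorem}

\begin{proof}
Assume that $t_0$ is essential. Fix a metric on $Y\times Q$ and let $\mathcal B=\{B_j:j<\omega\}$. We define by recursion essential nodes $t_j$ and natural numbers $m_0<m_1<\dots$.

Suppose $t_j$ is given. The points $(y,q)\in S(t_j)$ with $\nu(y)<\omega$ are dense in $S(t_j)$. Indeed, $\nu^{-1}(\omega)$ is nowhere dense in $Y$, and $Y\times A(t_j)\subset S(t_j)$ because $K(t_j)$ is thick. So these points are also dense in each of the relatively open sets $G_k^i(t_j)\cap S(t_j)$. As the sets $C_k^i(t_j)$ are compact, we can choose $m_j$, larger than its predecessors, with the following property.
\begin{itemize}
\item[$(*)$] If $k\in J$, $k\le j$, $i<2$ and $q\in C_k^i(t_j)$, then some point $(y,q')\in G_k^i(t_j)\cap S(t_j)$ with $\nu(y)\le m_j$ is at distance less than $2^{-j}$ from $(y^*,q)$.
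\end{itemize}
If there is an essential node $t$ with $t_j\le_{m_j}t$ and $A(t)\cap B_j=\emptyset$, we let $t_{j+1}$ be such a node. Otherwise we put $t_{j+1}=t_j$.

Let $s=\bigcup_j t_j$. Then $s$ is a node and $K(s)=\bigcap_jK(t_j)$ is thick. Since the numbers $m_j$ increase, $t_j\le_{m_j}s$ for all $j$.

We claim that $s$ is essential. Assume that $\{F_k^i\}$ is a splitting of $s$. Replacing its finitely many non-empty members by sufficiently small compact neighbourhoods of them, we may suppose that its union is a neighbourhood of $A(s)=\bigcap_jA(t_j)$. Then it covers $A(t_j)$ for all large $j$. But it is not a splitting of $t_j$. Hence there is a pair $(k,i)$ such that for infinitely many $j$ we can pick a point
$$q_j\in F_k^i\cap C_k^{1-i}(t_j).$$
Passing to a subsequence, we may assume that these $j$ are at least $k$ and that the $q_j$ converge to some $q\in F_k^i$. By $(*)$ there are points $(y_j,q'_j)\in G_k^{1-i}(t_j)\cap S(t_j)$ with $\nu(y_j)\le m_j$ that converge to $(y^*,q)$. As $t_j\le_{m_j}s$, all these points belong to $G_k^{1-i}(s)\cap S(s)$. So $q\in F_k^i\cap C_k^{1-i}(s)$, and this contradiction proves the claim.

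Now let $B=B_j$ be given for $s$ by proposition \ref{step}. Then $B_j$ meets $A(s)$, and there is an essential node $t$ with $s\le_{m_j}t$ and $A(t)\cap B_j=\emptyset$. Since $t_j\le_{m_j}t$, our construction ensured that $A(t_{j+1})\cap B_j=\emptyset$. This is impossible because $A(s)\subset A(t_{j+1})$.
\end{proof}

It remains to observe that the failure of either part of theorem \ref{main} produces an essential node.

\begin{proof}[\bf Proof of theorem \ref{main}]
Let $D$ be dense in $X$ and keep the notation introduced after proposition \ref{fit}. For an open subset $U$ of $D$ let $\Ex U=X\setminus\overline{D\setminus U}$. This set has trace $U$ on $D$, and it includes every open subset of $X$ whose trace on $D$ lies in $U$. As $D$ is dense, $U\cap U'=\emptyset$ implies $\Ex U\cap\Ex U'=\emptyset$.

(a) Choose an open neighbourhood $W$ of $q(s_0)$ in $Q$ and a point $q'\in Q\setminus\overline W$. If $D$ is zero-dimensional then it has a clopen subset $U$ with $d(s_0)\in U\subset f^{-1}(W)$. Put $J=\{0\}$, $V_0^0=\Ex U$ and $V_0^1=\Ex(D\setminus U)$. Then \eqref{cover} holds.

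By corollary \ref{decide} there is a node $t$ with $K(t)=K(s_0)=(\omega+1)\times Q$ and $(y^*,q(s_0))\in G_0^0(t)$. Also $f^{-1}(Q\setminus\overline W)\subset V_0^1$, so $(y^*,q')\in G_0^1(t)$. As $S(t)=Y\times Q$, both $C_0^0(t)$ and $C_0^1(t)$ are non-empty. Since $A(t)=Q$ is connected, one member of any splitting of $t$ would be all of $Q$, and this member would meet both of these sets. So $t$ is essential, contradicting theorem \ref{none}.

(b) Assume that there are partitions $L_k$ in $D$ between the given pairs with $\bigcap_kL_k=\emptyset$. Write $D\setminus L_k=U_k^0\cup U_k^1$, where $U_k^0$ and $U_k^1$ are disjoint open subsets of $D$ that include the first and the second set of the $k$th pair, respectively. Put $J=\omega$ and $V_k^i=\Ex U_k^i$. Again \eqref{cover} holds.

We have $f_k^{-1}[0,1/3)\subset V_k^0$ and $f_k^{-1}(2/3,1]\subset V_k^1$. As $S(s_0)=Y\times Q$, it follows that $C_k^i(s_0)$ includes the face $Q_k^i=\{q\in Q:q(k)=i\}$. By theorem \ref{none} the node $s_0$ has a splitting $\{F_k^i\}$. Choose $m$ such that $F_k^i=\emptyset$ for all $k\ge m$ and $i<2$. For each $k<m$ the compact sets $F_k^0\cup Q_k^0$ and $F_k^1\cup Q_k^1$ are disjoint, so there is a partition $M_k$ between them in $Q$. Since the sets $F_k^i$ cover $A(s_0)=Q$, we get $\bigcap_{k<m}M_k=\emptyset$. The traces of the $M_k$ on $I^m\times\{0\}\times\{0\}\times\cdots$ now contradict the fact that the opposite faces of $I^m$ form an essential sequence. So the sequence in (b) is essential.

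Finally, assume that $\dim D=\dim\beta D\le n<\omega$. Our pairs consist of disjoint zero-sets of $D$, and these have disjoint closures in $\beta D$. Hence there are partitions in $\beta D$ between the closures of the first $n+1$ pairs that have empty intersection. Their traces on $D$, together with the partitions $D\cap f_k^{-1}(1/2)$ for $k>n$, contradict what we have just proved.
\end{proof}

The factor $I$ of $Y$ has played no role so far. It was included for the sake of the following consequence.

\begin{corollary}
There is a contractible Hausdorff continuum that has no dense zero-dimensional subspace.
\end{corollary}

\begin{proof}
The conditions defining $X$ do not involve the second co-ordinate of $y\in2^\omega\times I$. So $X$ is homeomorphic to $X_0\times I$ for a compact space $X_0$. The cone over $X_0$ is a contractible continuum, and removing its vertex leaves the dense open subspace $X_0\times[0,1)$, which is also dense in $X$. So every dense subspace of the cone includes a copy of a dense subspace of $X$. As zero-dimensionality is hereditary, theorem \ref{main} applies.
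\end{proof}

We close with a limitation of our example. The weight of $X$ is at most $2^{2^{\cont}}$, and its $\pi$-weight is at most $2^{\cont}$. Indeed, if we repeat the proof of proposition \ref{nbhd} with a thin sheet in the co-ordinate $\lambda$ as well, we see that the sets $X\cap([t]\times O\times Q^\Lambda)$ form a $\pi$-base, where $t\in T^+$ and $O$ runs over a countable base of $Y$. Each of these $\kappa$ many sets has at least $\kappa$ different first co-ordinates, so $X$ has a dense subspace that projects one-to-one into the zero-dimensional space $P$. This subspace is totally disconnected. Thus our construction does not give a compact analogue of the example in \cite{C2}, and we are left with the following questions.

\begin{problem}
Does every compact Hausdorff space have a dense totally disconnected subspace? Is there a compact Hausdorff space of $\pi$-weight $\cont$ without a dense zero-dimensional subspace?
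\end{problem}

\end{document}
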